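\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm}
\usepackage[margin=1in]{geometry}
\usepackage{times}

\newcommand{\OPT}{\mathcal{OPT}}
\DeclareMathOperator{\cost}{cost}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Asymmetric $k$-center under Perturbation Resilience\\ by Farthest-First Traversal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Asymmetric $k$-center has no constant-factor approximation unless $P=NP$. Balcan, Haghtalab, and White proved that it can nevertheless be solved exactly in polynomial time on $2$-perturbation resilient instances.

We give a short proof of this theorem, valid under the weaker assumption of metric perturbation resilience. The algorithm is farthest-first traversal with one change: it opens the center-capturing vertex nearest to the farthest point, instead of the farthest point itself. The analysis uses one explicit perturbation, two short lemmas, and an induction showing that every round enters a new optimal cluster. The same two lemmas give the known guarantees for instances that are only partly resilient. We also include a direct proof that the constant $2$ cannot be lowered unless $NP=RP$.
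\end{abstract}

\section{Introduction}

The $k$-center problem asks for $k$ centers that minimize the largest distance from a nearest center to a point. In the worst case, its difficulty depends heavily on whether distances are symmetric. Symmetric instances have a greedy $2$-approximation \cite{Gon}, while for asymmetric instances no constant factor is achievable unless $P=NP$ \cite{Chu}.

Perturbation resilience, due to Bilu and Linial \cite{BL}, is one way to go beyond the worst case. It promises that the optimal clustering survives when each distance is stretched by a factor of at most $\alpha$. The main theorem of Balcan, Haghtalab, and White \cite{BHW} says that at $\alpha=2$ the gap between the two versions disappears: both can be solved exactly in polynomial time. Their symmetric algorithm is any $2$-approximation. Their asymmetric algorithm is more involved. It restricts attention to the \emph{center-capturing vertices} (CCVs), grows a ball around each, prunes the balls by two rules, and reinserts the other points. In this note we show that the greedy algorithm for the symmetric case handles the asymmetric case after a one-line change.

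\subsection{Our results and techniques}

\paragraph{$k$-center under 2-perturbation resilience.}
Theorem~\ref{thm:main} reproves the main theorem of \cite{BHW} together with its metric extension (Theorem 3.5 and Corollary 4.3 there\footnote{Numbering refers to the extended arXiv version of \cite{BHW}, which incorporates \cite{BW}.}). The proof uses no outside result, and it is shorter for two reasons.

First, one perturbation suffices. The proof in \cite{BHW} builds a different perturbation for each structural claim, determines its optimal cost, and restores the triangle inequality by a shortest-path completion. We apply one nondecreasing function to all distances at once. The triangle inequality and the optimal cost are then immediate.

Second, we construct no clusters along the way. We only need one CCV from each optimal cluster, and the greedy rule finds a new one in each round. There are no candidate balls, so the pruning rules, their case analysis, and the reinsertion step all disappear.

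\paragraph{Hardness below 2.}
Theorem~\ref{thm:hard} is the matching lower bound (Theorem 3.6 of \cite{BHW}). We use the same gadget, with padding in place of the balanced intermediate problems.

\paragraph{Local perturbation resilience.}
Our two lemmas concern one cluster at a time, so they also apply when only some clusters are resilient. Theorem~\ref{thm:local} recovers Theorems 5.2 and 5.6 of \cite{BHW} with a single algorithm, which calls a worst-case approximation algorithm as a black box. We do not treat the results of \cite{BHW} on $(3,\epsilon)$-perturbation resilience.

\subsection{Related work}

\paragraph{Clustering.}
Farthest-first traversal for $k$-center is due to Gonzalez \cite{Gon}. Choosing a badly served point and opening a permitted center near it is the idea behind the $k$-supplier algorithm of Hochbaum and Shmoys \cite{HS}. CCVs were introduced by Panigrahy and Vishwanathan \cite{PV} for their $O(\log^* n)$-approximation of asymmetric $k$-center, which Archer \cite{Arc} improved to $O(\log^* k)$.

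\paragraph{Perturbation resilience.}
For center-based objectives with symmetric distances, exact algorithms were found for $\alpha=3$ \cite{ABS}, then $\alpha=1+\sqrt2$ \cite{BLi}, and then $\alpha=2$ \cite{AMM}. The last of these papers introduced the metric variant. Chekuri and Gupta \cite{CG} gave another approach to the asymmetric case, proving that the natural linear program is integral on $2$-metric perturbation resilient instances. Their approach can also certify that an instance is not resilient, which ours does not attempt.

\paragraph{What we borrow.}
The statements of Lemma~\ref{lem:approx}(1) and Lemma~\ref{lem:sep} are from \cite{BHW,BW}. So is the idea of capping doubled distances at twice the optimal radius, which is applied there to selected pairs. The fact that a point and its nearest CCV share a cluster is used in \cite{BHW} for the reinsertion step. Chekuri and Gupta \cite{CG} derive separation properties by swapping centers in a $2$-approximation, as we do, and they also observe that resilience rules out solutions with $k-1$ centers. Our contribution is the uniform perturbation, the greedy algorithm with its analysis, and the black-box completion in Section~\ref{sec:local}.

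\section{Preliminaries and basic properties}

An instance consists of a set $S$ of $n$ points, an integer $k$, and a function $d:S\times S\to\mathbb R_{\ge0}$ such that $d(u,v)=0$ exactly when $u=v$, and $d(u,w)\le d(u,v)+d(v,w)$. Symmetry is not required. For $X\subseteq S$ let
\[
d(X,p)=\min_{x\in X}d(x,p),\qquad \cost(X)=\max_{p\in S}d(X,p),
\]
with $d(\emptyset,p)=\infty$. A \emph{Voronoi partition} of $X$ assigns each $p\in S$ to some $x\in X$ minimizing $d(x,p)$. The points assigned to $x$ form its \emph{tile}, which contains $x$. An \emph{optimal clustering} is a Voronoi partition of a cheapest set of exactly $k$ points. As in \cite{BHW}, every way of breaking ties counts.

Fix an optimal clustering $\OPT=\{C_1,\dots,C_k\}$, with centers $c_1,\dots,c_k$ and cost $r^*$. We assume $k<n$, so $r^*>0$. We write $u\to v$ for $d(u,v)\le r^*$; we call this an \emph{arc}, and call $u$ an \emph{in-neighbor} of $v$.

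An \emph{$\alpha$-perturbation} is a function $d'$ with $d\le d'\le\alpha d$. It is \emph{metric} if it satisfies the triangle inequality and is symmetric whenever $d$ is.

\begin{definition}[Perturbation resilience]
An instance is \emph{$\alpha$-perturbation resilient} ($\alpha$-PR) if $\OPT$ is the only optimal clustering under every $\alpha$-perturbation. It is \emph{$\alpha$-MPR} if this holds for every metric $\alpha$-perturbation. A single cluster $C_i$ is \emph{resilient} if it is a cluster of every optimal clustering under every metric $2$-perturbation.
\end{definition}

A $2$-PR instance is $2$-MPR, and in a $2$-MPR instance all $k$ clusters are resilient.

\begin{definition}[Center-capturing vertices \cite{PV}]
For $r\ge0$ let
\[
A_r=\{x\in S : \text{for all } w\in S,\ d(w,x)\le r \text{ implies } d(x,w)\le r\}.
\]
The points of $A=A_{r^*}$ are the \emph{CCVs}.
\end{definition}

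\begin{fact}\label{fact:ccv}
If $x\in A\cap C_j$, then $x\to c_j\to p$ for all $p\in C_j$. In particular $d(x,p)\le 2r^*$.
\end{fact}

Indeed, $c_j\to x$, and hence $x\to c_j$ because $x$ is a CCV.

\section{$k$-center under perturbation resilience}

We first show that a $2$-approximation recovers every resilient cluster. We then show that a greedy algorithm finds a $2$-approximation on resilient instances, even asymmetric ones. The section ends with the lower bound.

\subsection{2-approximations are optimal under 2-PR}

The next proof is the only place where our algorithms' analysis perturbs the distances.

\begin{lemma}\label{lem:approx}
Let $C_i$ be resilient, and let $X\subseteq S$ satisfy $|X|\le k$ and $\cost(X)\le2r^*$.
\begin{enumerate}
\item[(1)] If $|X|=k$, then $C_i$ is a tile of every Voronoi partition of $X$.
\item[(2)] $X$ contains a point of $C_i$.
\end{enumerate}
\end{lemma}

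\begin{proof}
Define
\[
d'(u,v)=\varphi(d(u,v)),\qquad\text{where}\quad \varphi(t)=\max\{t,\ \min\{2t,2r^*\}\}.
\]
Both $d$ and $\min\{2d,2r^*\}$ satisfy the triangle inequality, so their maximum $d'$ is a metric $2$-perturbation. The function $\varphi$ is nondecreasing and equals $2r^*$ on $[r^*,2r^*]$. Hence every set of $k$ points has $d'$-cost at least $2r^*$, and those of $d$-cost at most $2r^*$ are optimal under $d'$. Also, a Voronoi partition under $d$ is a Voronoi partition under $d'$. This proves (1).

For (2), suppose $X$ misses $C_i$. At least $k-1$ points lie outside $C_i$, so after adding some of them we may assume $|X|\ge k-1$. Since tiles contain their centers, (1) excludes $|X|=k$. Take any $z\notin X$. The $k$ points $X\cup\{z\}$ are optimal under $d'$, and some $p$ has $d(X\cup\{z\},p)\ge r^*$. Then $p\notin X$ and
\[
d'(X,p)\le 2r^*\le d'(z,p).
\]
So some optimal clustering under $d'$ puts $p$ in the tile of a point of $X$, which shows $p\notin C_i$. But now $X\cup\{p\}$ is a set of $k$ points of cost at most $2r^*$ that misses $C_i$, contradicting (1).
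\end{proof}

\subsection{Asymmetric $k$-center under 2-PR}

With symmetric distances, any point is within $2r^*$ of its whole cluster. So while the current centers cost more than $2r^*$, the farthest point lies in a cluster with no center, and it can serve as that cluster's center. With asymmetric distances, the farthest point may be useless as a center. Fact~\ref{fact:ccv} says that a CCV from the same cluster would do, and Algorithm~\ref{alg:main} simply takes the nearest CCV. If $d$ is symmetric then $A_r=S$, and the algorithm is that of Gonzalez.

\begin{algorithm}[ht]
\caption{\textsc{Farthest point, nearest CCV}}\label{alg:main}
\textbf{Input:} an asymmetric $k$-center instance $(S,d,k)$.
\begin{enumerate}
\item For each value $r$ taken by $d$ with $A_r\neq\emptyset$, start from $X_r=\emptyset$ and repeat $k$ times:
\begin{itemize}
\item choose $p\in S$ maximizing $d(X_r,p)$, and add to $X_r$ a point $q\in A_r$ minimizing $d(q,p)$.
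\end{itemize}
\item Output a Voronoi partition of the cheapest set $X_r$.
\end{enumerate}
\end{algorithm}

\paragraph{Formal analysis.}
Each part of the following lemma comes from swapping centers in the optimal solution.

\begin{lemma}\label{lem:sep}
Let $C_i$ be resilient.
\begin{enumerate}
\item[(1)] If $w\to c_i$, then $w\in C_i$. Consequently $c_i\in A$.
\item[(2)] If $x\in A\cap C_i$, $y\in A\setminus C_i$, and $p\in C_i$, then $d(x,p)<d(y,p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Replace $c_i$ by $w$ among the optimal centers. The resulting set costs at most $2r^*$, so it meets $C_i$ by Lemma~\ref{lem:approx}(2). The other centers lie outside $C_i$. Thus $w\in C_i$, and so $c_i\to w$.

(2) Replace $c_i$ by $x$, and the center of $y$'s cluster by $y$. By Fact~\ref{fact:ccv}, these $k$ points cost at most $2r^*$. By Lemma~\ref{lem:approx}(1), $C_i$ is the tile of $x$ however ties are broken. So $x$ is the only nearest center to $p$.
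\end{proof}

\begin{theorem}\label{thm:main}
Algorithm~\ref{alg:main} runs in polynomial time and outputs $\OPT$ on every $2$-MPR instance of asymmetric $k$-center, and hence on every $2$-PR instance.
\end{theorem}

\begin{proof}
There are at most $n^2$ values of $r$, and each takes $O(n^2)$ time. One of them is $r^*$, and $A_{r^*}=A$ contains all the optimal centers by Lemma~\ref{lem:sep}(1). We claim that each round of this run adds a point from a cluster that $X=X_{r^*}$ does not yet meet.

At the start of a round, $X$ has fewer than $k$ points and so misses some cluster. By Lemma~\ref{lem:approx}(2), the farthest point $p$ has $d(X,p)>2r^*$. Let $C_i$ be the cluster of $p$. Since $X\subseteq A$, Fact~\ref{fact:ccv} shows that $X$ misses $C_i$. By Lemma~\ref{lem:sep}, $c_i$ is a CCV that is strictly nearer to $p$ than every CCV outside $C_i$. So the added point lies in $C_i$, as claimed.

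After $k$ rounds, $X$ contains a CCV from every cluster, so $\cost(X)\le2r^*$ by Fact~\ref{fact:ccv}. The set chosen in step 2 therefore also costs at most $2r^*$. By Lemma~\ref{lem:approx} it meets all $k$ clusters, so it has exactly $k$ points, and its Voronoi partition is $\OPT$.
\end{proof}

\subsection{Hardness under $(2-\delta)$-PR}

In 3-dimensional matching (3DM) we are given $t$ triples on $3m$ elements, and we seek a \emph{perfect matching}, that is, $m$ pairwise disjoint triples. The reduction from 3SAT to 3DM in \cite{DF} preserves the number of solutions \cite{Hunt}. With the theorem of Valiant and Vazirani \cite{VV}, this gives the following standard fact, on which \cite{BHW} also relies: \emph{unless $NP=RP$, no polynomial time algorithm finds the perfect matching of every 3DM instance that has exactly one.} The graph below is a padded version of a gadget of Ben-David and Reyzin \cite{BR}.

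\begin{theorem}\label{thm:hard}
Fix $0<\delta\le1$. Unless $NP=RP$, no polynomial time algorithm finds $\OPT$ on all symmetric $(2-\delta)$-PR instances, even if every optimal cluster has at least $\frac n{2k}$ points.
\end{theorem}

\begin{proof}
Take a 3DM instance with exactly one perfect matching, so $t\ge m$. Form a graph with one vertex per triple, $t$ copies of each element, $3t$ leaves, and a hub. Join the hub to all leaves and triples, and join each triple to all copies of its elements. Adjacent vertices are at distance $1$, and other distinct vertices are at distance $2$. Let $k=m+1$.

A dominating set of size $k$ contains the hub, since otherwise it would contain all $3t>k$ leaves. Its other $m$ vertices must dominate the $3mt$ copies. A triple dominates $3t$ copies and any other vertex at most one, so these $m$ vertices form a perfect matching. Thus the only dominating set of size $k$ is the set $D$ consisting of the hub and the matching. Every vertex outside $D$ has exactly one neighbor in $D$.

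Under a $(2-\delta)$-perturbation, edges have length less than $2$ and non-edges have length at least $2$. So $D$ is the only optimal set of centers, and each other vertex is assigned to its neighbor in $D$. The instance is therefore $(2-\delta)$-PR. The triples outside the hub's cluster form the matching. Finally, every cluster has at least $3t+1$ points, and $n=3mt+4t+1\le2k(3t+1)$.
\end{proof}

\section{$k$-center under local perturbation resilience}\label{sec:local}

Now suppose that only some clusters are resilient. For symmetric distances, Lemma~\ref{lem:approx}(1) already shows that any $2$-approximation returns all of them. For asymmetric distances, we choose CCVs from distinct clusters, including all the resilient ones, and let a worst-case algorithm choose the other centers.

We assume a polynomial time $\rho$-approximation algorithm for asymmetric $k$-center. One can take $\rho=O(\log^*n)$ \cite{PV} or $\rho=O(\log^*k)$ \cite{Arc}. As in Section 5 of \cite{BHW}, the radius $r^*$ is taken as known. Without it, trying every distance gives a list of at most $n^2$ clusterings, one of which has the guarantees below.

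\begin{theorem}\label{thm:local}
Given any asymmetric $k$-center instance and its optimal radius $r^*$, Algorithm~\ref{alg:local} computes in polynomial time a partition into at most $k$ parts with these properties.
\begin{enumerate}
\item[(1)] Every point is within distance $(2\rho+2)r^*$ from the center of its part.
\item[(2)] Each resilient cluster lies in a single part, and different resilient clusters lie in different parts.
\item[(3)] If $C_i$ is resilient and every arc leaving $C_i$ ends in a resilient cluster, then $C_i$ is a part.
\end{enumerate}
\end{theorem}

The set $B$ in step 1 consists of the points satisfying the CCV-proximity condition of \cite{BHW}. The test for a common in-neighbor in step 3 is their marking rule.

\begin{algorithm}[ht]
\caption{\textsc{Asymmetric $k$-center under local resilience}}\label{alg:local}
\textbf{Input:} an asymmetric $k$-center instance $(S,d,k)$ and its optimal radius $r^*$.
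\begin{enumerate}
\item Let $B$ be the set of $x\in A$ such that $x\to y$ whenever $y\in A$ and $d(y,w)\le d(x,w)$ for some $w\to x$. Let $X$ be a maximal subset of $B$ with no arc between distinct members.
\item Let $h(u,v)$ be the least number of arcs on a path from $u$ to $v$ that uses no arc entering $X$, capped at $2\rho+1$ (the cap is used if there is no such path). Let $Y$ be a $\rho$-approximate set of centers for $(S,h,k)$.
\item Assign each point that shares an in-neighbor with some $x\in X$ to the nearest such $x$. Then make each unassigned point of $Y$ the center of a new part.
\item In successive rounds, let every unassigned point that has an assigned in-neighbor join the part of one such in-neighbor.
\end{enumerate}
\end{algorithm}

\begin{proof}
\emph{$X$ meets each cluster at most once.} Suppose $x,y\in X\cap C_j$ are distinct, with $d(y,c_j)\le d(x,c_j)$. Taking $w=c_j$ in the definition of $B$ gives $x\to y$, a contradiction.

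\emph{$X$ meets each resilient cluster $C_i$.} Let $w\to c_i$, and let $y\in A$ satisfy $d(y,w)\le d(c_i,w)$. Lemma~\ref{lem:sep} puts first $w$ and then $y$ in $C_i$, so $c_i\to y$. Hence $c_i\in B$. By maximality, some $x\in X$ equals $c_i$ or is joined to it by an arc. As $x$ is a CCV, $x\to c_i$ in every case, and so $x\in C_i$.

(1) In each cluster that meets $X$, replace the optimal center by the point of $X$. By Fact~\ref{fact:ccv}, this gives $k$ centers of $h$-cost at most $2$. So $Y$ has $h$-cost at most $2\rho$. A point of $X$ is at $h$-distance $2\rho+1$ from every other point, so $X\subseteq Y$ and there are at most $k$ parts. Step 3 assigns all of $Y$, and it assigns points within distance $2r^*$ from their centers because $X\subseteq A$. Step 4 therefore assigns all remaining points within $2\rho$ rounds, and each round adds at most $r^*$ to the radius.

(2) Let $C_i$ be resilient and let $x\in X\cap C_i$. Each $p\in C_i$ shares the in-neighbor $c_i$ with $x$. By Lemma~\ref{lem:sep}(2), step 3 assigns $p$ to $x$.

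(3) Let $x\in X\cap C_i$, and let $w\to x$. Then $x\to w$, so $w$ lies in a resilient cluster $C_j$. If $j\ne i$, Lemma~\ref{lem:sep} gives $c_j\in A$ and $d(c_j,w)<d(x,w)$. Since $x\in B$, this forces $x\to c_j$, contradicting Lemma~\ref{lem:sep}(1). So all in-neighbors of $x$ lie in $C_i$. It follows that the first point outside $C_i$ to join the part of $x$, in step 3 or step 4, would have an in-neighbor in $C_i$. That point would lie in another resilient cluster, which step 3 assigns entirely to a different center by the proof of (2). So no such point exists.
\end{proof}

\section{Conclusion}

Under $2$-perturbation resilience, essentially the same greedy algorithm solves symmetric and asymmetric $k$-center. Asymmetry only requires moving each new center to the nearest CCV. The analysis uses resilience against just one perturbation, $\max\{d,\min\{2d,2r^*\}\}$, so Theorems~\ref{thm:main} and~\ref{thm:local} remain true if resilience is assumed for that perturbation alone.

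\end{document}
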